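\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newenvironment{rk}{\begin{quote}\normalfont\footnotesize{\bf Remark} --}{\end{quote}}
\newenvironment{pf}{\medbreak\noindent{\bf Proof~---}}{\hfill$\square$\medbreak}

\newcommand{\FF}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Scal}{\mathcal S}
\newcommand{\ee}{\mathbf e}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\val}{\operatorname{val}}

\title{Dense families of curves with many points over all non-prime finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

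\begin{document}

\maketitle

\begin{abstract}
Let $q=p^r$ with $r\geq 2$. We construct a sequence of curves defined over the prime field $\FF_p$, with ratios of consecutive genera tending to $1$, whose numbers of $\FF_q$-rational points reach the bound of Bassa, Beelen, Garcia and Stichtenoth. For odd $r$, this solves the problem of obtaining that bound from a dense family. We deduce lower bounds for the number of points in every large genus, and upper bounds for the bilinear complexity of multiplication in every large extension of $\FF_q$.
\end{abstract}

\section*{Introduction}

In this article, curves are smooth, projective and absolutely irreducible. Ihara's constant $A(q)$ is the upper limit of $\sharp X(\FF_q)/g$, taken over curves $X$ over $\FF_q$ whose genus $g$ goes to infinity. Drinfeld and Vl\u{a}du\c{t}~\cite{DV} proved that $A(q)\leq\sqrt q-1$. For $q=p^r$ with $p$ prime and $r\geq2$, put
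$$
H(q)=2\left(\frac1{p^{\lfloor r/2\rfloor}-1}+\frac1{p^{\lceil r/2\rceil}-1}\right)^{-1}.
$$
Then $A(q)\geq H(q)$. For even $r$, where $H(q)=\sqrt q-1$, this is due to Ihara~\cite{Ihara}, and in special cases to Tsfasman, Vl\u{a}du\c{t} and Zink~\cite{TVZ}. For odd $r$, it is the theorem of Bassa, Beelen, Garcia and Stichtenoth~\cite{BBGS}, who use recursive towers.

An upper limit does not say which genera occur, and in a tower the number $g-1$ at least doubles at each step. This is a real loss when one needs a code of prescribed length, or a multiplication algorithm for an extension of prescribed degree. What is required there is a {\em dense} family, that is a sequence of curves whose genera $g_s$ increase to infinity with $g_{s+1}/g_s\to1$. For applications to small fields, the curves should moreover be defined over $\FF_p$.

For even $r$, Shimura curves give dense families over $\FF_q$ with ratio $\sqrt q-1$, see~\cite{STV,EHKPWZ}. Families of this kind defined over $\FF_p$ were needed in~\cite{CCXY}, and their existence was stated as a conjecture by Rambaud, see~\cite{Rambaud} and~\cite[\S6]{survey}. To our knowledge, a solution by Drinfeld modular curves has been announced by Bassa, Beelen, Rambaud and Randriambololona, and we make no claim to that case. For odd $r$, the problem is to densify the curves of~\cite{BBGS}, see again~\cite[\S6]{survey}. We know of no earlier dense family with ratio $H(q)$ in this case, even defined over $\FF_q$.

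We solve this problem for all $p$ and $r$. Theorem~\ref{main} states that for every large $g_0$, there is a curve $X$ over $\FF_p$, of genus $g$, with
$$
\left(1-e^{-c\sqrt{\log g_0}}\right)g_0\leq g\leq g_0
\qquad\text{and}\qquad
\sharp X(\FF_q)\geq H(q)\,(g-1),
$$
where $c>0$ depends only on $q$.

\medskip

The curves are defined in Section~\ref{s_curves}. We start from the one-parameter family of Drinfeld modules which lies behind the towers of~\cite{BBGS}. Instead of iterating one isogeny, we take level structures of squarefree level $\nn$, as is done in rank two for the Drinfeld modular curves $X_0(\nn)$, see~\cite{Gekeler}. This gives unramified coverings $X_\nn$ of the affine line, in which the origin splits completely over $\FF_q$.

In Section~\ref{s_infinity}, we determine the wild inertia at infinity, by an explicit form of Drinfeld's Tate uniformization~\cite[\S7]{Drinfeld}. In Section~\ref{s_genus}, we deduce that $X_\nn$ is absolutely irreducible, and we compute its genus. General theorems on the monodromy of Drinfeld modules are proved in~\cite{DP}, but our argument is direct and does not use them.

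Density is proved in Section~\ref{s_dense}. The degree of $X_\nn$ is a power of $p$ multiplied by a finite part of a divergent Euler product, and the second factor can be adjusted very finely.

Section~\ref{s_applications} contains the applications. We do not obtain the ratio $H(q)$ in {\em every} large genus: Corollary~\ref{every} loses a factor slightly larger than $2$. This and two other questions are stated in Section~\ref{s_questions}.

\section{The curves $X_\nn$}\label{s_curves}

We fix $q=p^r$ with $r\geq2$. All implied constants depend only on $q$. We put
$$
(\ell,j,k)=
\begin{cases}
\left(p^{r/2},\,1,\,1\right)&\text{if $r$ is even,}\\[2pt]
\left(p,\,\frac{r-1}2,\,\frac{r+1}2\right)&\text{if $r$ is odd,}
\end{cases}
$$
and we write $n=j+k$ and $\ell=p^t$. In both cases $q=\ell^n$ and $\gcd(j,k)=1$. We also put
\begin{equation}\label{sigma}
m=(\ell^j-1)(\ell^k-1),
\qquad
\sigma=\frac{q-1}{m}=1+\frac1{\ell^j-1}+\frac1{\ell^k-1}=1+\frac2{H(q)}.
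\end{equation}

\subsection{A Drinfeld module over the affine line}

Let $A=\FF_\ell[T]$, and let $\tau$ be the map $z\mapsto z^\ell$. For a monic prime $v$ of $A$, we write $|v|=\sharp(A/v)$. Let $x$ be an indeterminate. Every field containing $\FF_\ell(x)$ becomes an $A$-module, if $\FF_\ell$ acts by multiplication and $T$ acts by
$$
\phi_T(z)=z^{\ell^n}+xz^{\ell^j}.
$$
The additive polynomial giving the action of $a\in A$ is denoted by $\phi_a$.

\begin{defi}\label{admissible}
A non-constant monic polynomial $\nn\in\FF_p[T]$ is {\em admissible} if:
\begin{enumerate}
\item it is squarefree and $\nn(0)\neq0$;
\item the $k$-th powers of its roots in $\Fb$ are pairwise distinct;
\item every prime $v$ of $A$ dividing $\nn$ satisfies $|v|>2n$.
\end{enumerate}
\end{defi}

Until the end of Section~\ref{s_genus}, we fix an admissible $\nn$, and $v$ runs over its prime factors in $A$.

The polynomial $\phi_\nn$ lies in $\FF_p[x][z]$. It is monic in $z$, and its derivative is the non-zero constant $\nn(0)$. Its splitting field is therefore unramified over the affine line. By Hensel's lemma, its roots form a submodule $V$ of $\Fb[[x]]$, and evaluation at $x=0$ is an isomorphism of $A$-modules
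\begin{equation}\label{evaluation}
V\overset{\sim}{\longrightarrow}\ker\nn(\tau^n)\subset\Fb,
\end{equation}
where $T$ acts on the right by $\tau^n$. We have $V=\bigoplus_vV_v$ with $V_v=\ker\phi_v$. Since $\phi_v$ is separable of degree $|v|^n$, the space $V_v$ has dimension $n$ over $A/v$.

Let $L=\Fb(x,V)\subset\Fb((x))$. The group $G=\Gal(L/\Fb(x))$ acts faithfully and $A$-linearly on $V$. Let $\Pcal$ be the set of submodules of $V$ which are free of rank one over $A/\nn$. It is the product of the projective spaces $\mathbb P(V_v)$, so its cardinality is
\begin{equation}\label{psi}
\psi(\nn)=\prod_{v\mid\nn}\frac{|v|^n-1}{|v|-1}.
\end{equation}
An element $\gamma$ of the larger group $\Gal(L/\FF_p(x))$ satisfies $\gamma(\phi_a(z))=\phi_{\gamma(a)}(\gamma z)$, where $\gamma$ acts on the coefficients of $a$. As $\gamma(\nn)=\nn$, this group also permutes $\Pcal$.

\begin{defi}
The Galois set $\Pcal$ defines a finite \'etale covering of the affine line over $\FF_p$, of degree $\psi(\nn)$. We denote by $X_\nn$ its smooth compactification.
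\end{defi}

\subsection{The fibre above the origin}

All the rational points that we count lie in one fibre.

\begin{lem}\label{fibre}
The $\psi(\nn)$ geometric points of $X_\nn$ above $x=0$ are rational over $\FF_q$.
\end{lem}

\begin{pf}
Let $\Fr$ be the automorphism of $\Fb((x))$ which raises the coefficients to the $p$-th power. Its restriction to $L$ is a Frobenius element above $x=0$, so the fibre is the set $\Pcal$ with the action of $\Fr$. Through~\eqref{evaluation}, the map $\Fr^r$ becomes $z\mapsto z^q$, which is $\tau^n$. Hence $\Fr^r$ acts on $V$ as the unit $T$ of $A/\nn$, and it fixes every submodule.
\end{pf}

\section{The point at infinity}\label{s_infinity}

The aim of this Section is Corollary~\ref{inertia}, which describes the wild inertia group at infinity. Let $K=\Fb((1/x))$, and let $E=K(\xi)$ with $\xi^m=x$. This is a tame cyclic extension of degree $m$. We normalize its valuation by $\val(\xi)=-1$.

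Put $\kappa=\xi^{\ell^k-1}$, so that $\kappa^{\ell^j-1}=x$. Over $E$, multiplication by $\kappa$ is an isomorphism from $\phi$ to the Drinfeld module $\phi'$ given by
$$
\phi'_T(z)=\kappa\,\phi_T(z/\kappa)=z^{\ell^j}+\varepsilon z^{q},
\qquad
\varepsilon=\xi^{-(q-1)(\ell^k-1)}.
$$

\subsection{The uniformization}

We compare $\phi'$ with the constant Drinfeld module in which $T$ acts by $\tau^j$.

\begin{lem}\label{series}
There is a series $\ee(z)=\sum_{i\geq0}a_iz^{\ell^{ik}}$ with coefficients in $E$, converging on every finite extension of $E$, such that:
\begin{enumerate}
\item $\ee\circ a(\tau^j)=\phi'_a\circ\ee$ for all $a\in A$;
\item $\ee$ is $\FF_{\ell^k}$-linear, and is injective on $\Fb$;
\item $\ee$ has a zero $\lambda\in E$ with $\val(\lambda)=-(q-1)$.
\end{enumerate}
\end{lem}

\begin{pf}
Put $a_0=1$, and $a_i=\sum_{s\geq0}(\varepsilon a_{i-1}^q)^{\ell^{js}}$ for $i\geq1$. Then
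$$
a_i=a_i^{\ell^j}+\varepsilon a_{i-1}^q
\qquad\text{and}\qquad
\val(a_i)=(q-1)(\ell^k-1)(1+q+\cdots+q^{i-1}).
$$
Since $q>\ell^k$, the quotient $\val(a_i)/\ell^{ik}$ tends to infinity, which gives the convergence. The linearity is clear. The recursion says that $\ee(z^{\ell^j})$ and $\phi'_T(\ee(z))$ have the same coefficient of $z^{\ell^{ik+j}}$. This proves item~1 for $a=T$, hence for all $a$. For $w\in\Fb$ we have $\val(\ee(w)-w)>0$, which proves item~2.

Finally, the coefficient of $y^{\ell^{ik}}$ in $\xi^{1-q}\,\ee(\xi^{q-1}y)$ has valuation
$$
(q-1)(\ell^k-1)\sum_{0\leq s<i}\left(q^s-\ell^{ks}\right).
$$
This is zero for $i\leq1$, is positive for $i\geq2$, and tends to infinity. The series thus reduces to $y+y^{\ell^k}$, which has a simple non-zero root. Hensel's lemma gives item~3.
\end{pf}

\subsection{The wild inertia group}

Let $P=\nn(\tau^j)$. This is a separable additive polynomial with coefficients in $\FF_p$. We consider the two $\FF_\ell$-subspaces of $\Fb$
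$$
W=\ker\nn(\tau^j)
\qquad\text{and}\qquad
W^*=\ker\nn(\tau^{-j}).
$$
As $\nn(0)\neq0$, both have $\deg P$ elements. The next Lemma is the only place where we use item~2 of Definition~\ref{admissible}. Its proof is Artin's argument of the shortest relation.

\begin{lem}\label{disjoint}
The multiplication map $W^*\otimes_{\FF_\ell}\FF_{\ell^k}\to\Fb$ is injective.
\end{lem}

\begin{pf}
Since $T^k$ takes distinct values at the roots of $\nn$, it generates the algebra $\FF_p[T]/\nn$. So there is $R\in\FF_p[T]$ with $R(T^k)\equiv T\pmod\nn$. Let $\rho=\tau^{-j}$. This is a field automorphism of $\Fb$ which fixes $\FF_\ell$ and preserves $W^*$. The operator $R(\rho^k)$ is $\FF_{\ell^k}$-linear, and it agrees with $\rho$ on $W^*$.

Suppose that some $c_1,\ldots,c_s\in W^*$, independent over $\FF_\ell$, satisfy $\sum\alpha_ic_i=0$ with $\alpha_i\in\FF_{\ell^k}$ and $\alpha_1=1$. Choose such a relation with $s$ minimal. Applying $\rho-R(\rho^k)$, we get
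$$
\sum_{i=2}^s\bigl(\rho(\alpha_i)-\alpha_i\bigr)\rho(c_i)=0.
$$
The $\rho(c_i)$ are again independent over $\FF_\ell$. By minimality, every $\alpha_i$ is fixed by $\rho$, so it lies in $\FF_{\ell^j}\cap\FF_{\ell^k}=\FF_\ell$. This contradicts the independence of the $c_i$.
\end{pf}

Let $\zeta_1,\ldots,\zeta_k$ be a basis of $\FF_{\ell^k}$ over $\FF_\ell$. We choose $z_i$ with $P(z_i)=\zeta_i\lambda$, and we put $E'=E(z_1,\ldots,z_k)$. This is a Galois extension of $E$. Its group $\Gamma$ embeds in $W^k$ by $\gamma\mapsto(\gamma z_i-z_i)_i$.

\begin{prop}\label{Kummer}
We have $\Gamma=W^k$, and every non-trivial character of $\Gamma$ has conductor exponent $q$.
\end{prop}

\begin{pf}
Write $\nn=\sum b_sT^s$ with $b_s\in\FF_p$, and let $c\in W^*$. Putting $u_s=b_s\tau^{-js}(c)z$, we have $\sum u_s=0$ and $cP(z)=\sum u_s^{\ell^{js}}$. Hence
$$
cP(z)=\sum_s\left(u_s^{\ell^{js}}-u_s\right)=y_c(z)^p-y_c(z)
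$$
for an additive polynomial $y_c\in\Fb[z]$ which depends additively on $c$. On $W$, the polynomial $y_c$ takes its values in $\FF_p$. If $c\neq0$, it is non-zero of degree less than $\sharp W$, so it does not vanish identically on $W$. By counting, $c\mapsto y_c$ is an isomorphism from $W^*$ to $\Hom(W,\FF_p)$.

A non-zero homomorphism $W^k\to\FF_p$ is therefore given by a non-zero tuple $(c_1,\ldots,c_k)$ of elements of $W^*$. Its restriction to $\Gamma$ is $\gamma\mapsto\gamma y-y$, where $y=\sum y_{c_i}(z_i)$. Now
$$
y^p-y=\Bigl(\sum_ic_i\zeta_i\Bigr)\lambda .
$$
By Lemma~\ref{disjoint}, the constant $\sum c_i\zeta_i$ is non-zero. So the right hand side has a pole of order $q-1$, which is prime to $p$. By Artin--Schreier theory, the restriction to $\Gamma$ is non-trivial, with conductor exponent $q$. As no non-trivial character of $W^k$ vanishes on $\Gamma$, we have $\Gamma=W^k$.
\end{pf}

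For a subspace $Y$ of $V_v$, we denote by $U(Y)$ the group $1+\Hom(V_v/Y,Y)$ of the $A$-linear automorphisms of $V_v$ which are trivial on $Y$ and on $V_v/Y$.

\begin{cor}\label{inertia}
The splitting field of $\phi_\nn$ over $E$ is $E'$. For a place of $L$ above infinity, the wild inertia group $U\subset G$ is isomorphic to $\Gamma$, and there are subspaces $W_v\subset V_v$ of dimension $j$ such that
$$
U=\prod_{v\mid\nn}U(W_v).
$$
\end{cor}

\begin{pf}
We let $T$ act on $W$ by $\tau^j$. Then $W$ is free of rank $j$ over $A/\nn$, because $\ker v(\tau^j)$ has $|v|^j$ elements. By Lemma~\ref{series}, the map $\ee$ embeds $W$ in $V'=\ker\phi'_\nn$ as an $A$-module. Also $\ee(z_i)\in V'$, since $\phi'_\nn(\ee(z_i))=\ee(\zeta_i\lambda)=0$. The element $(w_i)$ of $\Gamma=W^k$ fixes $\ee(W)$, and sends $\ee(z_i)$ to $\ee(z_i)+\ee(w_i)$.

Suppose that $\sum\phi'_{b_i}(\ee(z_i))\in\ee(W)$, with $b_i\in A$. This sum is then fixed by $\Gamma$, so $\sum b_i\cdot w_i=0$ for all $(w_i)\in W^k$. Hence $\nn$ divides every $b_i$. As $\sharp V'=\sharp(A/\nn)^{j+k}$, the $\ee(z_i)$ form a basis of $V'/\ee(W)$ over $A/\nn$.

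It follows that $V'\subset E'$, and that $\Gamma$ acts faithfully on $V'$ as the group of all $A$-linear automorphisms which are trivial on $\ee(W)$ and on $V'/\ee(W)$. Embedding $L$ in $E'$ according to the given place, we have $V'=\kappa V$. Since $\Gamma$ is a $p$-group and $[E:K]$ is prime to $p$, its image in $G$ is the wild inertia group. It remains to decompose $\kappa^{-1}\ee(W)$ along the primes $v$.
\end{pf}

\section{Irreducibility and genus}\label{s_genus}

We now draw the global consequences of Corollary~\ref{inertia}. Let $G'\subset G$ be the subgroup generated by the wild inertia groups of all the places above infinity. These are the conjugates of $U$. Hence $G'=\prod_vG'_v$, where $G'_v$ is generated by the groups $U(\gamma W_v)$ for $\gamma\in G$.

\subsection{The monodromy is transitive}

We first use the symmetries of the fibre $x=0$ to locate the subspaces $\gamma W_v$.

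\begin{lem}\label{span}
The subspaces $\gamma W_v$, for $\gamma\in G$, have sum $V_v$ and intersection $\{0\}$.
\end{lem}

\begin{pf}
Since $0<j<n$, their intersection is the fixed space of $G'$ in $V_v$, and their sum is spanned by the $(\gamma-1)V_v$ for $\gamma\in G'$. Both are thus stable under every automorphism of $V_v$ which normalizes $G'_v$. We exhibit such automorphisms.

For $c\in\FF_q^*$, let $s_c$ be the automorphism of $\Fb((x))$ given by the substitution $x\mapsto c^{\ell^j-1}x$. Since $c^q=c$, we have
$$
\phi_T\bigl(c\,s_c(z)\bigr)=c\left(s_c(z)^q+s_c(x)\,s_c(z)^{\ell^j}\right)=c\,s_c\bigl(\phi_T(z)\bigr).
$$
So $c\,s_c$ commutes with $A$ and preserves $V_v$. It follows that $s_c$ preserves $L$. It also preserves $\Fb(x)$ and its place at infinity, so it normalizes $G'$. As the elements of $G$ are $\Fb$-linear, $c\,s_c$ normalizes $G'_v$. In the same way, $\Fr^t$ commutes with $A$ and normalizes $G'_v$.

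Through~\eqref{evaluation}, these operators become the multiplication by $c$ and $\tau$. So our two subspaces are modules over the ring $\FF_q\{\tau\}/(v(\tau^n))$, where $\tau c=c^\ell\tau$. As $v\neq T$, this ring is a cyclic algebra of degree $n$ over the finite field $A/v$, hence an algebra of $n\times n$ matrices. Its non-zero modules have dimension at least $n$. Each of the two subspaces is therefore $\{0\}$ or $V_v$. The sum is non-zero and the intersection is proper, whence the Lemma.
\end{pf}

\begin{prop}\label{irreducible}
The covering $X_\nn$ is absolutely irreducible.
\end{prop}

\begin{pf}
It suffices to prove that each $G'_v$ is transitive on $V_v\setminus\{0\}$. Let $O$ be the orbit of a vector $u\neq0$. We show that $O$ contains more than half of $V_v$, so that any two such orbits meet.

The orbit under $U(Y)$ of a vector $u'\notin Y$ is $u'+Y$. By Lemma~\ref{span}, some conjugate $Y_1$ of $W_v$ does not contain $u$. Hence $O\supset u+Y_1$.

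Suppose that we have a subspace $Y_i\supset Y_1$ such that $O$ contains a proportion at least $1-(i-1)/|v|$ of $u+Y_i$. If $Y_i\neq V_v$, Lemma~\ref{span} gives a conjugate $Y$ of $W_v$ which is not contained in $Y_i$. Since $\dim Y_i\geq\dim Y$, neither is $Y_i$ contained in $Y$. So $Y$ contains a proportion at most $1/|v|$ of $u+Y_i$. For a proportion at least $1-i/|v|$ of the points $u'$ of $u+Y_i$, we thus have $u'+Y\subset O$.

Put $Y_{i+1}=Y_i+Y$. The fibres of the addition map $(u+Y_i)\times Y\to u+Y_{i+1}$ all have the same size, so $O$ contains a proportion at least $1-i/|v|$ of $u+Y_{i+1}$. We reach $V_v$ in fewer than $n$ steps, and $1-n/|v|>1/2$ by item~3 of Definition~\ref{admissible}.
\end{pf}

\subsection{The genus formula}

The group $U(W_v)$ fixes each line of $W_v$. Two lines outside $W_v$ are in the same orbit if and only if they have the same image in $V_v/W_v$. The number of orbits of $U$ on $\Pcal$ is therefore
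$$
\nu(\nn)=\prod_{v\mid\nn}\frac{(|v|^j-1)+(|v|^k-1)}{|v|-1}.
$$
Let $\nu_\infty(\nn)$ be the number of geometric points of $X_\nn$ above infinity. It is the number of orbits of the full inertia group, so $\nu_\infty(\nn)\leq\nu(\nn)$.

\begin{prop}\label{genus}
The genus $g$ of $X_\nn$ is given by
\begin{equation}\label{formula}
2g-2=(\sigma-1)\psi(\nn)-\sigma\nu(\nn)-\nu_\infty(\nn).
\end{equation}
In particular,
$$
\psi(\nn)\geq H(q)(g-1)
\qquad\text{and}\qquad
g=\frac{\psi(\nn)}{H(q)}+O\left(\psi(\nn)^{1-\frac1{2n}}\right).
$$
\end{prop}

\begin{pf}
A point above infinity corresponds to an orbit of the inertia group on $\Pcal$, say of size $e$, and to an extension $K'/K$ of degree $e$. Let $d$ be its different exponent. As $U$ is normal in the inertia group, this orbit is a union of $e/M$ orbits of $U$ of the same size $M$.

The field $K'E$ is a subextension of $E'/E$ of degree $M$. The discriminant of an abelian extension is the product of the conductors of its characters~\cite[VI, \S3]{Serre}. By Proposition~\ref{Kummer}, the different exponent of $K'E/E$ is thus $(M-1)q$. The extensions $E/K$ and $K'E/K'$ are tame, of degrees $m$ and $mM/e$. Computing the different of $K'E/K$ in two ways gives
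$$
(M-1)q+M(m-1)=\left(\frac{mM}e-1\right)+\frac{mM}e\,d,
\qquad\text{that is}\qquad
d=e-1+\sigma\left(e-\frac eM\right).
$$
Summed over the points above infinity, the numbers $e$ give $\psi(\nn)$ and the numbers $e/M$ give $\nu(\nn)$. There is no other ramification, so the Riemann--Hurwitz formula yields~\eqref{formula}.

The first consequence follows from~\eqref{sigma}. For the second one, we have $|v|>4$ for all $v$, hence
$$
\frac{\nu(\nn)}{\psi(\nn)}\leq\prod_{v\mid\nn}\frac2{|v|}\leq\prod_{v\mid\nn}|v|^{-1/2}\leq\psi(\nn)^{-\frac1{2n}}.
$$
\end{pf}

\begin{rk}
For $\nn=T-1$ and $\ell>2n$, formula~\eqref{formula} gives $g=0$. This can be seen directly, since $x=(z-z^q)/z^{\ell^j}$ is then a rational function of $z^{\ell-1}$. Such trinomial coverings of the affine line were studied by Abhyankar~\cite{Abhyankar}.
\end{rk}

\section{Dense families}\label{s_dense}

By Proposition~\ref{genus}, it remains to show that the degrees $\psi(\nn)$ come close to every large real number.

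\subsection{The choice of the level}

We need a large supply of irreducible polynomials which can be multiplied freely.

\begin{lem}\label{supply}
There is a set $\Scal$ of monic irreducible polynomials of $\FF_p[T]$, containing at least $p^D/(2kD)$ polynomials of each large degree $D$, such that every non-empty product of distinct elements of $\Scal$ is admissible.
\end{lem}

\begin{pf}
Let $D\geq2$ with $p^D>2n$. Consider the elements $\theta\in\FF_{p^D}$ such that $\theta^k$ has degree $D$ over $\FF_p$. The proper subfields of $\FF_{p^D}$ contain at most $2p^{D/2}$ elements in all, so there are at least $p^D-2kp^{D/2}$ such $\theta$. Their $k$-th powers fill at least $(p^D-2kp^{D/2})/(kD)$ conjugacy classes over $\FF_p$. For each of these classes, we choose one $\theta$ with $\theta^k$ in the class, and we put its minimal polynomial in $\Scal$.

By construction, the roots of all the elements of $\Scal$ are non-zero and have distinct $k$-th powers. If a prime $v$ of $A$ divides an element of degree $D$, then $A/v$ contains $\FF_{p^D}$, so $|v|>2n$.
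\end{pf}

\begin{prop}\label{degrees}
There is $c_1>0$ such that, for every large real number $B$, some admissible $\nn$ satisfies
$$
\psi(\nn)=B\left(1+O\left(e^{-c_1\sqrt{\log B}}\right)\right).
$$
\end{prop}

\begin{pf}
Put $Q=\ell^{n-1}$. A polynomial $\pi\in\Scal$ of degree $D$ has $\gcd(D,t)$ prime factors $v$ in $A$, each with $|v|=p^{\operatorname{lcm}(D,t)}$. By~\eqref{psi},
$$
\log\psi(\pi)=D\log Q+\delta_D,
\qquad\text{where}\qquad
\delta_D=\sum_{v\mid\pi}\log\left(1+\frac1{|v|}+\cdots+\frac1{|v|^{n-1}}\right).
$$
We call $\delta_D$ the weight of $\pi$. We always have $0<\delta_D\leq2tp^{-D}$. If $t$ divides $D$, we also have $\delta_D\geq p^{-D}/2$, and consequently $\delta_D\leq4tp^t\,\delta_{D+t}$.

Choose $D_0$ such that $\Scal$ has at least $4tp^t$ elements of each degree $D\geq D_0$. Let $\Scal'$ be the set of elements of $\Scal$ whose degree is at least $D_0$ and is a multiple of $t$. By Lemma~\ref{supply}, the total weight of $\Scal'$ is infinite. So there is $D_1$ such that its elements of degree at most $D_1$ have total weight greater than $\log Q$.

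Let $y\in[0,\log Q[$ be congruent to $\log B$ modulo $\log Q$, and let $R\geq D_1$ be a multiple of $t$. We run through the elements of $\Scal'$ of degree at most $R$, by increasing degree. We keep an element if the total weight kept remains at most $y$, and we reject it otherwise. We call {\em deficit} the difference between $y$ and the total weight kept.

By the choice of $D_1$, some element of degree at most $D_1$ is rejected. If an element of degree $D<R$ is rejected, the deficit is from then on less than $\delta_D\leq4tp^t\,\delta_{D+t}$. So fewer than $4tp^t$ elements of degree $D+t$ are kept, and at least one is rejected. By induction, the final deficit is less than $\delta_R$, and the product $\nn_0$ of the elements kept has degree $O(R^2)$.

Now take $R=t\lfloor c_0\sqrt{\log B}\rfloor$, with $c_0>0$ so small that $\psi(\nn_0)\leq\sqrt B$ for large $B$. By construction, there is an integer $D$ with
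$$
\log\psi(\nn_0)+D\log Q=\log B+O\left(p^{-R}\right).
$$
We have $D\geq\log B/(2\log Q)-1$, so $D>R$ for large $B$. Choose $\pi\in\Scal$ of degree $D$. Then $\nn=\nn_0\pi$ is admissible, and $\log\psi(\nn)=\log B+O(p^{-R})$.
\end{pf}

\subsection{The number of points}

We can now prove the result announced in the Introduction.

\begin{theo}\label{main}
Let $q=p^r$ with $r\geq2$. There is $c>0$ such that, for every large real number $g_0$, there exists a curve $X$ defined over $\FF_p$ whose genus $g$ satisfies
$$
\left(1-e^{-c\sqrt{\log g_0}}\right)g_0\leq g\leq g_0,
$$
and such that
$$
\boxed{\sharp X(\FF_q)\geq H(q)\,(g-1).}
$$
Moreover, $X$ has at least $\left(H(q)/r-o(1)\right)g$ closed points of degree exactly $r$, as $g_0\to\infty$.
\end{theo}

\begin{pf}
Let $0<c<c_1$. We apply Proposition~\ref{degrees} to $B=H(q)\,g_0\bigl(1-\frac12e^{-c\sqrt{\log g_0}}\bigr)$, and we take $X=X_\nn$. This is a curve by Proposition~\ref{irreducible}. By Proposition~\ref{genus},
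$$
\frac g{g_0}=1-\left(\frac12+o(1)\right)e^{-c\sqrt{\log g_0}}.
$$
Lemma~\ref{fibre} and Proposition~\ref{genus} give $\sharp X(\FF_q)\geq\psi(\nn)\geq H(q)(g-1)$.

For the last assertion, we must show that only $o(g)$ points above $x=0$ are defined over a proper subfield $\FF_{p^d}$ of $\FF_q$. Suppose first that $r$ is odd, so that $\ell=p$ and $n=r$. The matrix algebra in the proof of Lemma~\ref{span} acts faithfully on $V_v$, and its element $\tau^d$ is not central. So $\Fr^d$ is a non-scalar linear map of $V_v$. It has at most $n$ eigenspaces, all proper, and it fixes a proportion at most $n/|v|$ of $\mathbb P(V_v)$. It thus fixes a proportion at most $\prod_v(n/|v|)$ of $\Pcal$. Each factor is less than $1/2$, so this product tends to $0$ as $\deg\nn\to\infty$.

Suppose now that $r$ is even. Take a sequence of our curves along which, for every $d$, the number of closed points of degree $d$ divided by $g$ has a limit $\beta_d$. Tsfasman's inequality~\cite{Tsfasman} states that $\sum_{d\geq1}d\beta_d/(p^{d/2}-1)\leq1$. We have proved that $\sum_{d\mid r}d\beta_d\geq p^{r/2}-1$. Hence $\beta_d=0$ for $d\neq r$. Every sequence with $g_0\to\infty$ has a subsequence of this kind, which ends the proof.
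\end{pf}

Choosing one of these curves for each genus that occurs, and ordering them by genus, we get the required family.

\begin{cor}
For every prime $p$ and every $r\geq2$, there is a sequence of curves $X_s$ over $\FF_p$, with increasing genera $g_s$, such that
$$
\lim_{s\to\infty}\frac{g_{s+1}}{g_s}=1
\qquad\text{and}\qquad
\liminf_{s\to\infty}\frac{\sharp X_s(\FF_{p^r})}{g_s}\geq H(p^r).
$$
\end{cor}

\section{Applications}\label{s_applications}

The two arguments of this Section are known, and so are their conclusions for square $q$. Theorem~\ref{main} is the input that was missing for odd $r$.

\subsection{Curves of every genus}

Let $N_q(g)$ be the largest number of rational points of a curve of genus $g$ over $\FF_q$. Elkies, Howe, Kresch, Poonen, Wetherell and Zieve~\cite{EHKPWZ} proved that $\liminf N_q(g)/g$ is at least a constant times $\log q$ for all $q$. They also proved the following bound for square $q$, and we follow their use of double coverings.

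\begin{cor}\label{every}
Let $q$ be a non-prime prime power. Put $a=\log_q4$ if $q$ is odd, and $a=\log_q2$ if $q$ is even. Then
$$
\liminf_{g\to\infty}\frac{N_q(g)}g\geq\frac{H(q)}{2+a}.
$$
\end{cor}

\begin{pf}
Let $a'>a$, and let $g'$ be a large integer. Let $X$ be given by Theorem~\ref{main} for $g_0=g'/(2+a')$, and view it over $\FF_q$. Let $g$ be its genus, and put $b=g'-2g+1$, so that $b\geq a'g$. By Weil's bound, $X$ has more than $q^{ag}$ closed points of degree $b$.

If $q$ is odd, the group $\operatorname{Pic}^0(X)/2\operatorname{Pic}^0(X)$ has order at most $4^g=q^{ag}$. So there are distinct closed points $P_1,P_2$ of degree $b$, and a function $f$ with divisor of the form $P_1-P_2+2D$. The covering $y^2=f$ is ramified exactly at $P_1$ and $P_2$.

If $q$ is even, the additive map $u\mapsto u^2-u$ on $H^1(X,\mathcal O_X)$ has a kernel, and hence a cokernel, of order at most $2^g<q^b$. So some non-zero simple polar part at a closed point $P_1$ of degree $b$ has its class in the image. This means that there is a function $f$ which, locally and modulo elements $u^2-u$, has a simple pole at $P_1$ and is regular elsewhere. The covering $y^2-y=f$ has conductor $2P_1$.

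In both cases the different has degree $2b$, so the covering has genus $2g-1+b=g'$. Each rational point of $X$ splits either in this covering or in its quadratic twist. Hence $N_q(g')\geq\sharp X(\FF_q)\geq H(q)(g-1)$. We conclude by letting $g'\to\infty$, then $a'\to a$.
\end{pf}

\subsection{Multiplication in every extension}

Let $\mu_q(N)$ be the tensor rank of the multiplication of $\FF_{q^N}$ over $\FF_q$. The bound below is known for the {\em lower} limit of $\mu_q(N)/N$, by~\cite{Randriam} and~\cite{BBGS}. The proof is the Chudnovsky method~\cite{CC,STV}, in the asymmetric form due to Randriambololona~\cite{Randriam}.

\begin{cor}\label{multiplication}
Let $q>4$ be a non-prime prime power. Then
$$
\limsup_{N\to\infty}\frac{\mu_q(N)}N\leq2\left(1+\frac1{H(q)-1}\right).
$$
\end{cor}

\begin{pf}
We have $H(q)>1$. Let $\eta>0$, and let $X$ be given by Theorem~\ref{main} for $g_0=(2+\eta)N/(H(q)-1)$. For large $N$, this curve has, over $\FF_q$, a divisor $Z$ which is a sum of $2N+g+2$ distinct rational points. By Weil's bound, it also has a closed point $P_1$ of degree $N$.

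If $h$ is the class number, the number of effective divisors of degree $g-2$ is at most $h/\bigl(2\sqrt q(\sqrt q-1)^2\bigr)\leq h/4$, see~\cite[\S3]{BL}. Choose two classes $D_1,D_2$ of degree $N+g$, independently and uniformly. With $K_X$ the canonical class, each of
$$
K_X-D_1+P_1,\qquad K_X-D_2+P_1,\qquad D_1+D_2-Z
$$
is a uniform class of degree $g-2$. So for some choice, none of the three is effective.

Then evaluation at $P_1$ maps each $H^0(X,D_i)$ onto $\FF_{q^N}$, and a section of $D_1+D_2$ is determined by its values on $Z$. To multiply two elements of $\FF_{q^N}$, we lift them linearly to sections of $D_1$ and $D_2$, multiply their values on $Z$, interpolate, and evaluate at $P_1$. Hence $\mu_q(N)\leq2N+g+2$. We conclude by letting $N\to\infty$, then $\eta\to0$.
\end{pf}

Here are the values given by Corollaries~\ref{every} and~\ref{multiplication} for a few non-square $q$.
$$
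\begin{array}{|l|ccccc|}
\hline
q&27&32&125&128&243\\
\hline
H(q)&16/5&21/5&48/7&105/11&208/17\\
\liminf N_q(g)/g\ \geq&1.32&1.90&2.99&4.45&5.43\\
\limsup\mu_q(N)/N\ \leq&2.91&2.63&2.35&2.24&2.18\\
\hline
\end{array}
$$

\section{Questions}\label{s_questions}

Three problems are left open by this construction.

\begin{enumerate}
\item Is $\liminf N_q(g)/g\geq H(q)$? For square $q$, this would mean that $N_q(g)/g$ converges to $\sqrt q-1$. The loss in Corollary~\ref{every} comes entirely from the final double covering.
\item Can the relative gap $e^{-c\sqrt{\log g_0}}$ in Theorem~\ref{main} be replaced by a negative power of $g_0$ for odd $r$? For $r=2$, classical modular curves of prime level achieve this.
\item The method needs $j\geq1$ and $k\geq1$, so it says nothing for $r=1$. Is $A(p)$ reached by a dense family of curves over $\FF_p$?
\end{enumerate}

\end{document}
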